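# The spectrum of large Hankel matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the asymptotics of the individual eigenvalues $\lambda_{N,0}\le\dots\le\lambda_{N,N}$ of the Hankel matrix of a weight on $[0,\infty)$. The class of weights includes $\exp(-t^\beta)$ for every $\beta>0$, and the weight of the Hilbert matrix. The eigenvalue $\lambda_{N,k}$ is asymptotic to $2\pi e^{-u}$, where $u$ is the difference of chemical potentials in a Coulomb fluid with charge $k+\frac12$ on the unit circle and charge $N-k+\frac12$ on the half-line. To any prescribed relative accuracy, this gives all but $O(\ln N)$ of the eigenvalues. When Krein's integral diverges, the small eigenvalues follow a law independent of the weight, and the number of eigenvalues below 1 is asymptotic to $\pi^{-1}\ln(1/\lambda_{N,0})$. For the Hilbert matrix the eigenvalues are expressed by elliptic integrals.

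## 1. Introduction.

A weight $w=e^{-v}$ on $[0,\infty)$ generates the Hankel matrices
$$\mathcal H_N=(\mu_{i+j})_{0\le i,j\le N},\qquad \mu_j=\int_0^\infty t^jw(t)\,dt .$$
The determinant of $\mathcal H_N$ is the partition function of a Hermitian random matrix model, and it is well understood. Much less is known about its factors, the eigenvalues $\lambda_{N,0}\le\dots\le\lambda_{N,N}$.

Szegő [14] found the asymptotics of $\lambda_{N,0}$ for the classical weights. For the Hilbert matrix, where $w=1$ on $[0,1]$, his result is
$$\lambda_{N,0}\simeq 2^{15/4}\pi^{3/2}N^{1/2}(\sqrt2-1)^{4N+4}.$$
Here $\simeq$ means that the ratio tends to 1. Widom and Wilf [18] treated Szegő weights on a finite interval. Chen and Lawrence [5] treated $\exp(-t^\beta)$ for $\beta>\frac12$ and identified a phase transition at $\beta=\frac12$, and Chen and Lubinsky [6] treated general exponential weights. Berg, Chen and Ismail [2] proved that $\lambda_{N,0}\to0$ exactly when the moment problem is determinate. In the indeterminate case, Berg and Szwarc [3] showed that the number of eigenvalues below a fixed level stays bounded.

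The known results for the rest of the spectrum are coarser. Widom [16] counted the eigenvalues of order one for matrices like Hilbert's, and Beckermann and Townsend [1] gave general upper bounds. When two norms on polynomials of degree $N$ are compared, potential theory gives exponential rates, that is, values up to a factor $e^{o(N)}$. This was done by Prokhorov, Saff and Yattselev [11] for a compact set inside a domain, and in a geometric setting by Berndtsson [4] and Finski [8]. A formula with relative error $o(1)$ across the spectrum goes back to Slepian [13] for the prolate matrix, where there is a commuting differential operator. Our aim is such a formula for a general class of Hankel matrices.

We call $w$ *admissible* if it is bounded, upper semicontinuous, continuous at $0$, not zero almost everywhere, and satisfies the following two conditions. Here $t_+\le\infty$ is the right end of its support.

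* The function $V(s)=v(e^s)$ is convex (the value $+\infty$ is allowed), and $w(1)>0$.
* If $t_+=\infty$, then $V'(s+1)-V'(s)\to\infty$ as $s\to\infty$. If $t_+<\infty$, then $w$ attains its maximum somewhere in $[0,t_+)$.

Examples are $t^\gamma\exp(-t^\beta-\delta/t)$ with $\beta>0$ and $\gamma,\delta\ge0$, and the weight of the Hilbert matrix.

Let $\mathbb T$ be the unit circle. The eigenvalues are the min-max values of the Rayleigh quotient
$$2\pi\int_0^\infty|p|^2w\,dt\Big/\int_{\mathbb T}|p|^2|dz|,\qquad \deg p\le N. \tag{1.1}$$
We attach a Coulomb fluid to the two sets in (1.1). Put $n=N+1$ and $l=N-k$. Let $\sigma=\sigma_1+\sigma_2$ minimise
$$\iint\ln\frac1{|z-t|}\,d\sigma(z)\,d\sigma(t)+\int v\,d\sigma_2 , \tag{1.2}$$
where $\sigma_1\ge0$ has mass $k+\frac12$ on $\mathbb T$ and $\sigma_2\ge0$ has mass $l+\frac12$ on $[0,\infty)$. With a suitable constant, the function $G(z)=2\int\ln|z-t|\,d\sigma(t)-\text{const}$ satisfies
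$$G\le v\ \text{ on }[0,\infty),\quad G=v\ \text{ on supp}\,\sigma_2,\qquad G\le u\ \text{ on }\mathbb T,\quad G=u\ \text{ on supp}\,\sigma_1 . \tag{1.3}$$
This defines a number $u=u_{N,k}$.

**Theorem 1.** *Let $w$ be admissible. Along any sequence of pairs $(N,k)$ with $k\to\infty$, $N-k\to\infty$ and $|u_{N,k}|\to\infty$,*
$$\lambda_{N,k}\simeq 2\pi e^{-u_{N,k}} . \tag{1.4}$$
*For each $\varepsilon>0$, the relative error in (1.4) exceeds $\varepsilon$ for only $O(\ln N)$ of the indices $0\le k\le N$.*

Along such a sequence the two supports are an arc $\Gamma$, which may be all of $\mathbb T$, and a disjoint interval $I$. Let $\Omega$ be the doubly connected region between them on the sphere. Let $\zeta$ map $\Omega$ conformally onto $1<|\zeta|<R$, with $I$ going to $|\zeta|=1$. Then (1.4) takes the form
$$\lambda_{N,k}\simeq \frac{2\pi R^{2k+1}}{|\zeta(\infty)|^{2N+2}}\exp\Big[\frac1{2\pi}\oint_{|\zeta|=1}\ln w\,|d\zeta|\Big]. \tag{1.5}$$
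The theorem makes no assertion when $k$, $N-k$ or $u$ stays bounded. Some exceptions are unavoidable, as we shall see in section 7.

The size of $\lambda_{N,0}$ depends strongly on the weight. Once it is known, however, the number and the logarithmic profile of the small eigenvalues are determined. Put
$$\mathcal E(\kappa)=\int_0^{\arcsin\kappa}\sqrt{\kappa^2-\sin^2\vartheta}\,d\vartheta ,$$
which increases from 0 to 1 on $[0,1]$.

**Theorem 2.** *Let $w$ be admissible and positive on $(0,\infty)$, with $\int_1^\infty v(t)t^{-3/2}dt=\infty$. Put $\tau_N=\ln(1/\lambda_{N,0})$. Then $\tau_N\to\infty$, and the number of eigenvalues below any fixed positive level is $\simeq\tau_N/\pi$. For $0<\kappa<1$,*
$$\frac{\pi k}{\tau_N}\to\mathcal E(\kappa)\quad\text{implies}\quad\frac{\ln(1/\lambda_{N,k})}{\tau_N}\to\mathcal E\big(\sqrt{1-\kappa^2}\big).$$

The proof uses three older ideas. The trial spaces consist of the multiples of a fixed function, as in the theory of widths [9, 11]. Potentials are discretised at centres of mass, as in Totik [15]. Polynomials on an arc are compared with analytic functions having two boundary values, as in Widom [17].

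In sections 2 and 3 we describe the fluid. In section 4 we construct two polynomials, one for each support, and in section 5 we show that their multiples give matching bounds for (1.1). Section 6 proves Theorem 2 and applies it to $\exp(-t^\beta)$. The Hilbert matrix is treated in section 7, and section 8 contains a numerical check.

Constants in $\lesssim$ and $\asymp$ depend only on $w$, unless a subscript indicates otherwise. We pass to subsequences freely, and constants may then depend on the subsequence.

## 2. The Coulomb fluid.

The minimiser of (1.2) exists and is unique. The usual variational conditions [12, Theorem I.1.3], applied to each measure with the other held fixed, give (1.3) quasi-everywhere. They hold everywhere because an arc is non-thin at each of its points. By the continuity principle, $G$ is continuous in the plane.

We can also prescribe $u\in\mathbb R$, add $u\,\sigma_1(\mathbb T)$ to (1.2), and fix only the total mass $n$. The minimiser is again characterised by (1.3). We write $G^u$ for its potential and $m(u)$ for its mass on $\mathbb T$, so that $m(u_{N,k})=k+\frac12$. This section applies to all these fluids. Throughout, $z=e^{s+i\theta}$.

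**Lemma 1.** *$G$ is even in $\theta$ and nondecreasing in $\theta\in[0,\pi]$.*

*Proof.* Evenness follows from uniqueness. For monotonicity we use the standard reflection argument. Take an open half-plane which contains $(0,\infty)$ and has $0$ on its boundary, and let $z^*$ be the reflection of $z$ in that boundary. The function $G(z^*)-G(z)$ vanishes on the boundary and at infinity. Where it is negative, $z^*\notin\operatorname{supp}\sigma$, since $z^*\in\operatorname{supp}\sigma_1$ would give $G(z^*)=u\ge G(z)$. So it is superharmonic wherever it is negative, and hence it is nowhere negative. ∎

Consequently $G_{ss}=-G_{\theta\theta}\le0$ on $(0,\infty)\setminus\operatorname{supp}\sigma$. If $\sigma_1\ne0$, the set where $G=u$ on $\mathbb T$ is an arc
$$\Gamma=\{e^{i\theta}:\alpha\le\theta\le2\pi-\alpha\},\qquad 0\le\alpha<\pi .$$
We call $\mathbb T\setminus\Gamma$ the gap.

We shall often use the coordinate $\xi=(z-1)/(z+1)$. Points of the half-line are then written $\xi=x\in[-1,1]$, and points of the circle $\xi=iy$, with $y=\tan\frac\theta2$. Thus $\Gamma$ is $|y|\ge c$, where $c=\tan\frac\alpha2$. Put
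$$S(\xi)=\sqrt{\xi^2+c^2}\quad(\operatorname{Re}S\ge0),\qquad Q(y)=\int\frac{(1-x^2)\,d\sigma_2(x)}{S(x)(x^2+y^2)} .$$

**Lemma 2.** *Suppose $\sigma_1\neq0$, and let $\rho=d\sigma_1/d\theta$. There is a constant $\rho_0\ge0$, equal to zero if $c>0$, such that*
$$\rho=\rho_0+\frac{y\sqrt{y^2-c^2}}{2\pi}\,Q(y)\quad(y>c),\qquad G_\theta=y\sqrt{c^2-y^2}\,Q(y)\quad(0<y<c). \tag{2.1}$$
*In particular $\operatorname{supp}\sigma_1=\Gamma$, and*
$$0\le\rho'/\rho\le 2/(\theta-\alpha)\qquad(\alpha<\theta<\pi). \tag{2.2}$$

*Proof.* Let $g$ be the Green function of the complement of $\Gamma$. Then
$$G-u=2n\,g(\xi,1)-2\int g(\xi,x)\,d\sigma_2(x). \tag{2.3}$$
Average this with its reflection in the imaginary axis. The values and the mass on that axis are unchanged, and $2g(\xi,x)$ becomes $\ln|(S(x)+S(\xi))/(S(x)-S(\xi))|$. The result is the real part of an analytic function of $S(\xi)$. Its derivative with respect to $S$, at $\xi=iy$, is $2\Psi(y)/(1+y^2)$, where
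$$\Psi(y)=nS(1)-\int S(x)\frac{1+y^2}{x^2+y^2}\,d\sigma_2(x)=\Psi(c+)+(y^2-c^2)Q(y).$$
Hence $2\pi\rho=y\Psi/\sqrt{y^2-c^2}$ on $\Gamma$, and $G_\theta=-y\Psi/\sqrt{c^2-y^2}$ in the gap. The first formula gives $\Psi(c+)\ge0$. If $c>0$, the second formula and Lemma 1 give $\Psi(c)\le0$. This proves (2.1).

Finally, $y\sqrt{y^2-c^2}/(x^2+y^2)$ increases with $y$, and it is a constant multiple of
$$\frac{\sin\frac\theta2\,\big(\sin\frac{\theta-\alpha}2\sin\frac{\theta+\alpha}2\big)^{1/2}}{x^2\cos^2\frac\theta2+\sin^2\frac\theta2}.$$
The denominator is nondecreasing, and (2.2) follows. ∎

**Lemma 3.** *For $u\ge u'$ we have $0\le G^u-G^{u'}\le u-u'$ and*
$$0\le m(u')-m(u)\lesssim 1+(u-u')\ln n. \tag{2.4}$$

*Proof.* The first assertion follows from (1.3) and the maximum principle on the complement of each support. Adding the two inequalities that express minimality shows that $m$ is nonincreasing.

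Choose a smooth function $\Theta$ with values in $[0,1]$ and support in $|z|\le2$. We require it to vanish on $[0,\infty)$ and for $|z-1|\le1/(2n)$, to equal 1 on $\mathbb T$ outside $|\theta|<1/n$, and to have second derivatives $O(|z-1|^{-2})$. Since $\rho$ is monotone, $\int\Theta\,d\sigma=m(u)+O(1)$. Since $\Delta G=4\pi\sigma$ and $\|\Delta\Theta\|_1\lesssim\ln n$, integration by parts gives (2.4). ∎

For fixed $M$, therefore, only $O(\ln N)$ indices have $|u_{N,k}|\le M$. So the second assertion of Theorem 1 follows from the first.

## 3. The cases $u\to+\infty$ and $u\to-\infty$.

**Lemma 4.** *Suppose that $\sigma_1,\sigma_2\ne0$, and that $u>v(1)$ or $u<\min v$. Then $\operatorname{supp}\sigma_2$ is an interval $I=[t_a,t_b]$, and $t_b\to t_+$ as $N\to\infty$.*

*(I) If $u>v(1)$, then $\alpha>0$, and $v$ has no minimum point to the left of $t_a$.*

*(II) If $u<\min v$, then $\alpha=0$ and $t_a>1$.*

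*Proof.* In case I we have $G(1)<u$, so $\alpha>0$. In case II we have $G\le u<v$ on $[0,1]$, so $\operatorname{supp}\sigma_2\subset(1,\infty)$. Remove $\Gamma$ from the upper half-plane and take the component bordering $\operatorname{supp}\sigma_2$. There $G_\theta$ is positive and harmonic. By Hopf's lemma, $G$ is strictly concave in $s$ on the bordering intervals of $(0,\infty)\setminus\operatorname{supp}\sigma$. On such an interval $V-G$ is nonnegative and strictly convex, so it cannot vanish at both ends. Thus $I$ is an interval.

Suppose that $\alpha>0$ and $t_a>0$. On $(0,t_a)$ the function $G$ is strictly concave in $s$ and bounded as $s\to-\infty$, so it strictly decreases. The function $V-G$ is convex, nonnegative and zero at $t_a$, so it does not increase. Hence $v>v(t_a)$ on $[0,t_a)$, and also $v(t_a)\le G(0)\le u$. The first inequality completes (I), and the second shows that $\alpha=0$ in (II).

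To the right of $t_b$, the concave function $G$ has limiting slope $2n$. Hence $v(t)\ge v(t_b)+2n\ln(t/t_b)$ there, which forces $t_b\to t_+$. ∎

Until the end of section 5 we fix a sequence as in Theorem 1, with $u\to+\infty$ (case I) or $u\to-\infty$ (case II). In the coordinate $\xi$ write $I=[a,b]$. By Lemma 4,
$$\text{case I: }\ c>0,\quad b-a\asymp1;\qquad\text{case II: }\ c=0,\quad 0<a<b<1 .$$

Let $K$ denote either of $I,\Gamma$, and $K'$ the other. When $\Gamma=\mathbb T$ we regard it as an arc with both ends at $z=1$. Distances, diameters and lengths $|E|$ of arcs are spherical; on the half-line they are comparable to those in $\xi$. Put
$$L(z)=\min\{\operatorname{dist}(z,K'),\operatorname{diam}K\}\quad(z\in K),\qquad d=\min(1,|\xi|+c),\qquad d_*=\min_Id .$$
For $z\in I$ and $t\in\Gamma$ we have $\operatorname{dist}(z,t)\asymp d(z)+d(t)$. Thus $L\asymp\min(d,b-a)$ on $I$, and $d_*\asymp\operatorname{dist}(I,\Gamma)$. Put also
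$$\phi=\min(x-a,\ b-x,\ |x|+c)\ \text{ on }I,\qquad \phi=\text{distance to the nearer end of }\Gamma\ \text{ on }\mathbb T .$$
On both supports $\phi\lesssim L$.

Let $D$ be the component containing $(a,b)$ of the $\xi$-plane cut along $\Gamma$ and along $\mathbb R\setminus(a,b)$.

**Lemma 5.** *The function $H=|G_\theta|$ extends to a positive superharmonic function in $D$. In the coordinates $(s,\theta)$, $-\Delta H$ is the measure $2V''$ on $I$. Moreover*
$$d\sigma_2=\frac{H\,ds}{2\pi}=\frac{H\,dx}{\pi(1-x^2)} .$$

*Proof.* Near an interior point of $I$, mollify $G$ in $s$. The result is harmonic for $\theta>0$, and its boundary values are the mollified $V$, so it is smooth up to $\theta=0$. There $G_{\theta\theta}=-V''$, and the jump $2G_\theta$ equals $4\pi$ times the mollified density. These are the assertions for the mollified functions. Now remove the mollifier. ∎

We record the consequences. Put $\hat H(x)=H(x+i\phi(x)/4)$. In the disc $|\xi-x|<0.7\phi(x)$, which lies in $D$, the function $H$ is the sum of a nonnegative harmonic function and a Green potential. Checking each Green kernel separately, we find that on the interval $|x'-x|\le\phi(x)/2$ both the infimum and the root mean square of $H$ are $\asymp\hat H(x)$.

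On either support, nested arcs $E\subset E'$ have the following two properties.

**(R1)** If $|E'|\le A\min_{E'}\phi$, then $\sigma(E')/|E'|\le C_A\,\sigma(E)/|E|$.

**(R2)** If $|E'|=o(\min_{E'}\phi)$ and $|E|/|E'|$ is bounded below, then $\sigma(E')/|E'|\simeq\sigma(E)/|E|$.

On $\Gamma$ both follow from (2.2). On $I$, (R1) follows from the preceding estimate, and it suffices to prove (R2) for a Green kernel. If its pole is at distance at least $(|E'|\phi)^{1/2}$ from $E'$, Harnack's inequality applies. Otherwise its means over $E$ and $E'$ both tend to infinity and differ by $O(1)$.

By repeated halving, (R1) also gives, with some $\gamma=\gamma(A)>0$,
$$\sigma(E)/\sigma(E')\lesssim_A(|E|/|E'|)^\gamma . \tag{3.1}$$

Choose $x_*\in I$ with $\phi(x_*)\asymp L(x_*)$, within distance $O(L(x_*))$ of the point of $I$ nearest to $\xi=0$. Put
$$H_*=\hat H(x_*),\qquad M_*=H_*L(x_*)/(1-x_*^2).$$
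For a positive superharmonic function in the unit disc, the infima over hyperbolic discs of fixed radius about $0$ and about $r$ have ratio between $C^{-1}(1-r)$ and $C/(1-r)$. This follows by comparison with the Green function. Apply it in the discs with diameters $I\cap[0,1]$ and $I\cap[-1,0]$. Apply it also, after taking a square root, in slit discs of radius $\asymp L$ about $a$ and $b$. All these regions lie in $D$, and we obtain on $I$
$$\frac{d_*}{d}\Big(\frac\phi L\Big)^{1/2}\lesssim\frac{\hat H}{H_*}\lesssim\frac d{d_*}\Big(\frac L\phi\Big)^{1/2}. \tag{3.2}$$
If $b-a\asymp1$, it follows that for every real $x'$
$$\int_I\Big(\frac{d_*}{d(x)}\Big)^3\Big(1+\ln^+\frac{d_*}{|x-x'|}\Big)H(x)\,dx\lesssim H_*d_*\asymp M_* . \tag{3.3}$$
To see this, divide $I$ into intervals of length $\asymp\phi$ and use the Schwarz inequality on each. The intervals with $d\asymp2^jd_*$ contribute $O(2^{-j}H_*d_*)$ in total.

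The next result says that the fluid is dense on the scale $L$.

**Proposition 6.** *Uniformly over arcs $E\subset K$ with $\sigma(E)\le1$, we have $|E|=o(\min_EL)$.*

*Proof.* We first show that $M_*\to\infty$.

In case I, (2.1) and Lemma 5 give
$$u-v(1)\le\int_0^\alpha G_\theta\,d\theta\le\frac1\pi\int_I\frac{c\,H(x)}{S(x)}\int_0^c\frac{2y\,dy}{(x^2+y^2)(1+y^2)}\,dx .$$
Here $c/S(x)\lesssim d_*/d(x)$, and the inner integral is $\lesssim\ln(1+d_*^2/x^2)$. So (3.3) gives $u-v(1)\lesssim M_*$.

In case II there are three possibilities.

(i) Suppose that $t_a$ has a limit less than $t_+$. Then $b-a\asymp1$ and $d_*=a$. For real $\xi\asymp a$ bounded away from 1, and $a\le x\le1$, the function $g(\xi,x)=\ln|(x+\xi)/(x-\xi)|$ satisfies
$$g(\xi,x)-\frac{g(\xi,1)}x=O\Big((1-x^2)\frac{a^3}{x^3}\Big(1+\ln^+\frac a{|x-\xi|}\Big)\Big).$$
For $x\ge2\xi$ this comes from the power series, and for the other $x$ it is immediate, because the left side vanishes at $x=1$. Since $g(\xi,1)=s$, (2.3) and (3.3) give $G-u=\text{const}\cdot s+O(M_*)$. Apply this at $s=\ln t_a$ and $s=(1+\delta)\ln t_a$. For small fixed $\delta$ both points lie in $I$, and $G=v$ is bounded at them. Eliminating the constant gives $|u|\lesssim1+M_*$.

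(ii) Suppose that $t_a\to t_+$ and $t_b/t_a$ is bounded. Then $d\asymp1$ and $1-x^2\asymp1-x_*^2$ on $I$. So (3.2) gives $l\lesssim M_*$.

(iii) Suppose that $t_a\to\infty$ and $t_b/t_a\to\infty$. The function $H$ dominates the Green potential of its Riesz measure. Therefore
$$M_*\asymp H_*\gtrsim V'(\ln t_a+2)-V'(\ln t_a+1)\to\infty .$$

Now fix $\eta>0$. An arc of $I$ with $|E|\ge\eta\min_EL$ contains a subarc of length $\asymp_\eta L$ on which $\phi\asymp_\eta L$. On $I$ we have $d_*L/d\asymp L(x_*)$ and $1-x^2\lesssim1-x_*^2$. So (3.2) gives $\sigma(E)\gtrsim_\eta M_*\to\infty$. This proves the proposition for $I$.

On $\Gamma$ the function $L$ is least at the ends $e$. By (2.2), $\rho$ increases away from the ends, and $r^{-3}\sigma_1([\alpha,\alpha+r])$ is nonincreasing in $r$. So it suffices to find $r\lesssim L(e)$ with $\sigma_1([\alpha,\alpha+r])\to\infty$. If $d_*\asymp1$, take $r=\pi-\alpha$ and use $k\to\infty$. If $d_*\to0$, then $b-a\asymp1$. For $2d_*\le y\le3d_*$ we then have $\rho\gtrsim d_*^2Q(y)\gtrsim H_*$, so this arc has mass $\gtrsim M_*$. ∎

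## 4. The polynomials $p_I$ and $p_\Gamma$.

Let $d\nu=|d\zeta/\zeta|$. Integrals written $\oint$ are taken over the boundary of $\Omega$, in which the two sides of an arc are distinct. For $E\subset K$, the quantity $\nu(E)$ is the sum over the sides bordering $\Omega$.

If $c>0$, the substitution $\xi=c\sinh\psi$ maps the strip $|\operatorname{Im}\psi|<\pi/2$ onto the complement of $\Gamma$. Writing $I=[\psi_a,\psi_b]$, we have
$$\frac{d\zeta}\zeta=\frac{C_0\,d\psi}{\sqrt{\sinh(\psi-\psi_a)\sinh(\psi-\psi_b)}}=\frac{C_0\sqrt{B_aB_b}\,d\xi}{\sqrt{(\xi-a)(\xi-b)(\xi^2+c^2)}},\qquad B_a=c\,\frac{\cosh\frac{\psi+\psi_a}2}{\cosh\frac{\psi-\psi_a}2}, \tag{4.1}$$
and similarly for $B_b$. Indeed this differential is analytic in $\Omega$ and imaginary along the boundary, and $C_0>0$ is fixed by $\nu(I)=2\pi$. If $c=0$, the last expression for $d\zeta/\zeta$ holds with $B_a=2a\xi/(\xi+a)$ for $\operatorname{Re}\xi>0$. In that case we put $B_a=B_b=0$ for $\operatorname{Re}\xi<0$.

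Let $m_I=l$ and $m_\Gamma=k$. If $e,e'$ are the ends of $K$ in the $z$-plane, put
$$F_K^0(z)=\big((z-e)(z-e')\big)^{-1/4}\exp\int_K\ln(z-t)\,d\sigma(t).$$
Since $\sigma(K)=m_K+\frac12$, this function is single valued off $K$ and behaves like $z^{m_K}$ at infinity. Put
$$B=\text{const}\cdot(B_aB_b)^{1/4},\qquad F_I=F_I^0,\qquad F_\Gamma=BF_\Gamma^0 .$$
By (4.1), the constant can be chosen so that
$$|F_IF_\Gamma|^2e^{-G}|dz|=d\nu\quad\text{in }\Omega. \tag{4.2}$$

We need two facts about $B$. First, $|B_a|\asymp\min(|\xi|,|a|)+c$ on the side of the imaginary axis containing $a$. On the other side, $|B_a|$ is comparable to $c^2$ divided by this quantity. Let $d_1\le d_2$ be the numbers $d(a),d(b)$. Define $B^*(r)^4$ to be a suitable constant times $\min(r,d_2)\min(r,d_1)$ if $ab\ge0$, and times $\min(r,d_2)/\min(r,d_1)$ if $ab<0$. Then, with $B_\pm$ the inner and outer boundary values,
$$|B|\lesssim B^*(d)\ \text{ everywhere},\qquad |B|\asymp B^*(d)\ \text{ on }I,\qquad |B_+|+|B_-|\asymp B^*(d)\ \text{ on }\Gamma . \tag{4.3}$$
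The function $B^*$ is nondecreasing, $B^*(r)/\sqrt r$ is nonincreasing, and
$$B^*(r)^2\asymp B^*(d_*)^2\,r/d_*\qquad\text{for }\min(1,c)\le r\lesssim d_* . \tag{4.4}$$

Second, consider a positive harmonic function in $\Omega$ which vanishes on $K$. By reflection, its normal derivative on each side of $K$ has logarithmic derivative $O(1/\phi)$ along $K$. This applies to the density of $\nu$, and to the density of harmonic measure on $K$ seen from a point of $K'$. By (4.1) it also gives $|B_\pm'|\lesssim|B_\pm|/\phi$ on $\Gamma$.

Divide $K$ into consecutive *cells* $E_0,\dots,E_{m_K+1}$. The two end cells have mass $\frac14$, and the others have mass 1. For each end $e$ of $K$, let $Z_e$ be the disc of radius $\eta L(e)$ about $e$, and let $2Z_e$ be the disc of twice that radius. A cell is *good* if it meets neither $Z_e$.

We let $\eta\to0$ so slowly that the cells have length $o(\eta L)$, which is possible by Proposition 6. Then good cells have length $o(\phi)$, and the other cells lie in the discs $2Z_e$.

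**Lemma 7.** *There are points $z_j\in E_j$, $1\le j\le m_K$, and a polynomial $P_K=\mathrm{const}\cdot\prod(z-z_j)$ with the following properties.*

*(a) $|P_K/F_K^0|\to1$ uniformly on $K'$.*

*(b) Uniformly on good cells $E_i$, we have $|P_K/F_K^0|=(1+o(1))|2\sin\pi X|$. Here $X$ is the signed length from $z_i$ to $z$, divided by $|E_i|$.*

*(c) $|P_K/F^0_K|\lesssim\exp(\epsilon_0+\epsilon_{m_K+1})$ everywhere, with $\epsilon_j$ defined by (4.5) below.*

*Proof.* Group the cells into at most four consecutive runs. To each run assign a Möbius function $M$ which is positive and $\asymp\phi$ on it. On $I$ we use $\xi-a$, $c-\xi$, $c+\xi$ or $b-\xi$, according to which of them equals $\phi$. At a point where the choice changes we have $\phi\asymp L$, so the cell containing it may join either run. On the upper half of $\Gamma$ we use $\sin\frac{\theta-\alpha}2/\sin(\frac{\theta-\alpha}2+\frac\pi4)$, and on the lower half its mirror image.

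For a cell of mass 1, define $z_j$ by $\ln M(z_j)=\int_{E_j}\ln M\,d\sigma$. For an end cell, let $z_j$ be the end of $K$. Put
$$\epsilon_j(z)=\int_{E_j}\ln\left|\frac{M(z)-M(z_j)}{M(z)-M(t)}\right|d\sigma(t). \tag{4.5}$$
Replacing $M$ by the identity changes $\epsilon_j$ by a constant. So $P_K$ can be normalised to give $|P_K/F_K^0|=\exp\sum_j\epsilon_j$. Clearly
$$\epsilon_j(z)=O\big(|E_j|/\operatorname{dist}(z,E_j)\big)\quad\text{when this ratio is small.} \tag{4.6}$$

We claim two further properties for the cells of mass 1.

(E1) Each $\epsilon_j$ is bounded above by a constant.

(E2) Given $\delta>0$, there is $J$ such that for every $z$ we have $\sum|\epsilon_j(z)|<\delta$ after omitting at most $J$ terms.

Consider one run, and put $Y=\ln M(t)$ and $Z=\ln M(z)$, with $|\operatorname{Im}Z|\le\pi$. Write
$$\ln|e^Z-e^Y|=\max(Y,\operatorname{Re}Z)+f_0(Y).$$
The left side has second derivative $O(|Y-Z|^{-2})$. Also $f_0=\ln\min(1,|Y-Z|)+O(1)$, and $|f_0'|\lesssim e^{-|Y-\operatorname{Re}Z|}$ when $|Y-\operatorname{Re}Z|\ge1$. In the variable $Y$, let $h_j$ be the length of $E_j$ and $D_j$ its distance from $\operatorname{Re}Z$.

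By Jensen's inequality, the first term makes a nonpositive contribution to $\epsilon_j$. Let $r$ be the maximum of $\min(1,|Y-Z|)$ on the cell. Then $f_0\le\ln r+C$ there, and (3.1) gives $\int_{E_j}f_0\,d\sigma\ge\ln r-C$. This proves (E1).

The cells with $D_j\ge A\ge1$ have $|\epsilon_j|\le\int_{E_j}|f_0'|\,dY$, and so they contribute $O(e^{-A})$ in total. Suppose that $D_j<A$, and that $i$ whole cells of the run separate $E_j$ from $\operatorname{Re}Z$. There are at most two such $j$ for each $i$. Apply (R1) to these $i$ cells together with the adjoining part of $E_j$ of length $\min(1,h_j)$. For $i$ large in terms of $A$, it gives $h_j\lesssim_AD_j/i$. Since $z_j$ is the centre of mass in $Y$, Taylor's formula gives $|\epsilon_j|\lesssim_Ai^{-2}$. This proves (E2).

Now (c) follows from (E1) and (E2), and (a) follows from (E2), (4.6) and Proposition 6.

For (b), let $z$ lie in a good cell $E_i$. Then $|E_j|/\operatorname{dist}(z,E_j)\lesssim|j-i|^{-1}+o(1)$ when $|j-i|$ is large. This follows from (R1) for cells within $\phi(z)/2$ of $z$, and from Proposition 6 for the others. By (4.6) and (E2), the terms with $|j-i|$ large therefore have a small sum. The remaining cells are asymptotically equal and uniformly charged, by (R2), and (3.1) gives convergence of their logarithmic integrals. So (b) follows from the identity
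$$\sum_{j\in\mathbb Z}\Big(\ln|X-j|-\int_{j-1/2}^{j+1/2}\ln|X-t|\,dt\Big)=\ln|2\sin\pi X| . \qquad∎$$

The polynomial $P_\Gamma$ approximates $F^0_\Gamma$. It remains to insert the factor $B$.

**Proposition 8.** *There is a polynomial $p_K$ of degree at most $m_K$ with the following properties. Let $d\tilde\nu=|p_KF_{K'}|^2e^{-G}|dz|$ on the half-line or circle containing $K$.*

*(a) $|p_K/F_K|\to1$ uniformly on $K'$.*

*(b) $\tilde\nu(E_i)\simeq\nu(E_i)$ uniformly over good cells.*

*(c) For each end $e$, $\tilde\nu(2Z_e)=o(1)\,\nu\{z\in K:\operatorname{dist}(z,e)\le L(e)/2\}$.*

*Proof.* Take $p_I=P_I$. The measure $\nu$ is the same on the two sides of $I$, and $4\sin^2\pi X$ has mean 2. So (a) and (b) follow from Lemma 7 and (4.2).

For (c) we work in the coordinate $\xi$. Within distance $L(e)/2$ of $e$, (4.1) gives $d\nu\asymp C_e|\xi-e|^{-1/2}|d\xi|$ for some number $C_e$. If $E_0$ is the cell at $e$, Jensen's inequality gives
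$$e^{2\epsilon_0}\le4\int_{E_0}\Big|\frac{\xi-e}{\xi-x}\Big|^{1/2}d\sigma(x).$$
The term from the other end is $o(1)$. So $\tilde\nu(2Z_e)\lesssim C_e(\eta L(e))^{1/2}$, which proves (c).

For $\Gamma$, put $\chi=(B_+-B_-)/(2\pi i)$. Then $B(z)=B(\infty)+\int_\Gamma\chi(t)\,dt/(t-z)$. Define
$$\tilde B(z)=B(\infty)+\sum_{j=1}^k\frac1{z_j-z}\int_{E_j}\chi(t)\,dt,\qquad p_\Gamma=\tilde BP_\Gamma .$$
This is a polynomial of degree at most $k$.

Let $h$ be the length of an end cell. By (2.2), all cells have length at most $4h$, and those within $O(h)$ of an end have length $\asymp h$. For $r\ge10h$, the cells at distance at least $r$ from $z$, including end cells, contribute to $\tilde B(z)-B(z)$ at most a constant times
$$h\int_r^\infty\frac{B^*(d(z)+t)}{t^2}\,dt\lesssim\frac hr\,B^*(d(z)+r). \tag{4.7}$$
For $z\in I$ we may take $r\asymp d(z)\gg h$. With (4.3), this proves (a).

Let $z$ lie in a good cell $E_i$, and abbreviate $B^*=B^*(d(z))$. By (4.7), the cells farther than $\phi(z)/2$ from $z$ contribute $o(B^*)$. The nearer cells have comparable lengths, so those with $|j-i|>J$ contribute $O(B^*/J)$. The remaining cells are asymptotically equal, and $|\chi'|\lesssim B^*/\phi$ on them. Letting $J\to\infty$ slowly, we get
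$$\tilde B=B_+-\pi\chi\,(\cot\pi X+i)+o(B^*/|X|).$$
Equivalently,
$$2i\tilde B\sin\pi X=B_-e^{i\pi X}-B_+e^{-i\pi X}+o(B^*).$$
The mean square of the right side over the cell is $\simeq|B_+|^2+|B_-|^2$. With Lemma 7(b) and (4.2), this proves (b).

Finally let $z\in\mathbb T\cap2Z_e$. By symmetry we may suppose that $e$ is the nearer end. Put $r=h$ if $z\notin\Gamma$ or $\phi(z)\le20h$. Otherwise let $r$ be the length of the cell containing $z$. Compare $\tilde B(z)$ with $B((1+r)z)$ cell by cell, as above. This gives
$$|\tilde B(z)|\lesssim B^*(d(z)+h)\Big(1+\sum\frac r{|z-z_j|}\Big),$$
where the sum is over a bounded number of nearby cells of length $\asymp r$. For these cells $e^{\epsilon_j}\lesssim|z-z_j|/r$. By (E1) and (E2), it follows that
$$|p_\Gamma/F_\Gamma^0|\lesssim B^*(d(z)+h)\,e^{\epsilon_0+\epsilon_{k+1}} .$$
The density on an end cell is $O(1/h)$, so $e^{4\epsilon_0}\lesssim|z-e|/(|z-e|+h)$, and similarly at $e'$. The distances from the ends of $I$ are comparable to constants here. Omitting a factor common to $\nu$ and $\tilde\nu$, we obtain
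$$\frac{d\tilde\nu}{|dz|}\lesssim\frac{B^*(d(z)+h)^2}{|z-e|^{1/2}(|z-e'|+h)^{1/2}}\lesssim\frac{B^*(d_*)^2}{(L(e)|z-e|)^{1/2}} .$$
If $c\le1$, the last step uses (4.4) and $|z-e'|+h\asymp d(z)+h\lesssim d_*\asymp L(e)$. If $c>1$, it uses $d=1$ and $|z-e'|\asymp L(e)$. Hence $\tilde\nu(2Z_e)\lesssim\eta^{1/2}B^*(d_*)^2$. In the same units, (4.3) shows that the set on the right of (c) has measure $\gtrsim B^*(d_*)^2$. ∎

## 5. The Rayleigh quotient.

For a polynomial $p$ put
$$\mathcal Q_I(p)=\int_0^\infty|p|^2e^{-v}dt,\qquad \mathcal Q_\Gamma(p)=e^{-u}\int_{\mathbb T}|p|^2|dz| .$$
The quotient (1.1) is $2\pi e^{-u}\mathcal Q_I/\mathcal Q_\Gamma$.

**Lemma 9.** *Uniformly over $\deg p\le N$, the part of $\mathcal Q_K(p)$ coming from outside $K$ and its two discs $Z_e$ is $o(\mathcal Q_I(p)+\mathcal Q_\Gamma(p))$.*

*Proof.* In case II, Hilbert's inequality bounds the integral over $0\le t\le1$ by $\frac12e^u(\max w)\mathcal Q_\Gamma=o(\mathcal Q_\Gamma)$. What remains lies on at most four curves in $\Omega$, each starting at an end $e$ of $K$. They are the two intervals adjoining $I$ and, in case I, the two halves of the gap.

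On these curves put $W=v-G$ or $W=u-G$ respectively. Let $\ell(z)$ be the $\nu$-length from $e$ to $z$. We claim that
$$W/(1+\ell)\to\infty\quad\text{uniformly outside }Z_e. \tag{5.1}$$

First we check that
$$\ell(z)\lesssim1+\ln^+\big(\operatorname{dist}(z,e)/\operatorname{diam}K\big). \tag{5.2}$$
In case I, $\nu(I)=2\pi$ gives $C_0\le e^{(\psi_b-\psi_a)/2}$. So
$$d\nu\lesssim\frac{e^{-\operatorname{dist}(\operatorname{Re}\psi,[\psi_a,\psi_b])}\,|d\psi|}{\sqrt{\min(1,|\psi-\psi_a|)\min(1,|\psi-\psi_b|)}},$$
with Euclidean distance in the exponent. If $c\le2$, then $\psi_b-\psi_a\gtrsim1$ and all four curves have bounded length. If $c>2$, then $\psi_b-\psi_a\asymp1/c$ and $|\psi|\le1/c$ on the half-line. The intervals then have bounded length, and $\ell\lesssim1+\ln^+(c/(1+|y|))$ in the gap. In case II we have
$$d\nu\le2b\,|(\xi^2-a^2)(\xi^2-b^2)|^{-1/2}|d\xi| ,$$
and (5.2) again follows by integration.

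Next consider an interval adjoining $I$ which extends beyond $Z_e$. Take a half-disc about $e$ in the $(s,\theta)$-plane whose spherical radius is a small fixed multiple of $\eta L(e)$, and let $r$ be its radius in $s$. The function $H$ is positive and harmonic there, with boundary measure $2\pi\sigma_2$. Let $\mathsf m$ be the mass within $r/2$ of $e$, so that $\mathsf m\to\infty$. The Poisson formula gives $G_{\theta\theta}\gtrsim \mathsf m/r^2$ outside $I$, at distances between $r/4$ and $r/2$ from $e$.

Now $W$ is nonnegative and convex in $s$, it vanishes at $e$, and $W_{ss}\ge G_{\theta\theta}$. Outside $Z_e$ we therefore have
$$W\gtrsim \mathsf m\,\frac{|s-s(e)|}r\gtrsim \mathsf m\Big(1+\ln^+\frac{\operatorname{dist}(z,e)}{\eta L(e)}\Big),$$
where the last step uses $ds=2dx/(1-x^2)$. This gives (5.1) on the intervals.

If the gap extends beyond $Z_e$, choose $r\asymp\eta L(e)$ with $r\le\frac12\min(\alpha,\pi-\alpha)$ and $e^{i(\alpha-r)}\in Z_e$. Since $Q$ decreases, (2.1) gives
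$$W(e^{i(\alpha-r)})\gtrsim\sigma_1([\alpha,\alpha+r])\to\infty ,$$
and $W$ increases towards $z=1$. This settles (5.1) unless $c>2$ and $|y|\le c/2$. In that range, integrating (2.1) gives $W\gtrsim cQ(c)\ln(c/(1+|y|))$. Also $k\lesssim cQ(c)$, because $\rho\lesssim c^2Q(c)$ and $|\Gamma|\lesssim1/c$. This completes the proof of (5.1).

The function $f=p/(F_IF_\Gamma)$ is bounded and analytic in $\Omega$. By (4.2), the integral to be estimated is $\int|f|^2e^{-W}d\nu$, and $\oint|f|^2d\nu\le2(\mathcal Q_I+\mathcal Q_\Gamma)$.

By (4.1), the direction of $d\zeta/\zeta$ varies by at most $\pi/2$ along each curve. So $\nu$, restricted to a piece of $\nu$-length at most 1, is a Carleson measure of bounded norm for each of the discs $|\zeta|<R$ and $|\zeta|>1$, rescaled to the unit disc. Carleson's theorem says that the Poisson integral is bounded from $L^2$ of the circle to $L^2$ of such a measure. Since $|f|$ is at most the sum of the Poisson integrals of its boundary values for these two discs, each piece has $\int|f|^2d\nu\lesssim\oint|f|^2d\nu$. Summing over the pieces and using (5.1) proves the lemma. ∎

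**Proposition 10.** *Uniformly over polynomials $q$ of degree at most $m_{K'}$,*
$$\mathcal Q_K(p_Kq)\le(1+o(1))\,\mathcal Q_{K'}(p_Kq).$$

*Proof.* Let $\Omega'$ be the component of the complement of $K'$ on the sphere which contains $K$, and let $\omega_z$ be its harmonic measure. The function $f=q/F_{K'}$ is bounded and analytic in $\Omega'$. Put
$$\mathcal A=\int_{K'}|qF_K|^2e^{-G}|dz| .$$
By Proposition 8(a), $\mathcal A\le(1+o(1))\mathcal Q_{K'}(p_Kq)$.

A harmonic function in $\Omega'$ has no flux through the circles $|\zeta|=\text{const}$, so its mean is the same on all of them. Therefore
$$\int_K\omega_z\,d\nu(z)=\nu\quad\text{on the boundary of }\Omega'. \tag{5.3}$$
In particular the harmonic majorant $U_0(z)=\oint_{K'}|f|^2d\omega_z$ of $|f|^2$ satisfies $\int_KU_0\,d\nu\le2\mathcal A$, by (4.2). We must remove the factor 2.

On each side of each good cell of $K'$, let $\bar f$ be the mean of $f$ with respect to length. On the other cells put $\bar f=0$. On a good cell, multiply $f_\pm$ by the square root of the density of $\nu$ on the same side. By (4.2), the two resulting functions $\varphi_\pm$ have the same modulus, and $|\varphi_\pm|^2$ is the integrand of $\mathcal A$.

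Up to a factor which is asymptotically constant on the cell, $\varphi_-/\varphi_+$ equals $\exp(\pm2\pi i\,\sigma[e,z])$. Here $\sigma[e,z]$ is the mass from an end of $K'$ to $z$. The cell has mass 1, so by (R2) this ratio has mean $o(1)$. Bessel's inequality for two almost orthogonal unit vectors now gives
$$|\operatorname{mean}\varphi_+|^2+|\operatorname{mean}\varphi_-|^2\le(1+o(1))\operatorname{mean}|\varphi_+|^2 .$$
If $K'=\mathbb T$, there is only one side, and the Schwarz inequality suffices. The densities of $\nu$ are asymptotically constant on good cells, so $\oint_{K'}|\bar f|^2d\nu\le(1+o(1))\mathcal A$. By (5.3), the function $U_1(z)=\oint_{K'}|\bar f|^2d\omega_z$ satisfies
$$\int_KU_1\,d\nu\le(1+o(1))\mathcal A .$$

Let $z\in K$. The densities of $\omega_z$ are asymptotically constant on good cells, uniformly in $z$. The other cells lie within $2\eta L(e)$ of an end $e$ of $K'$, while both $\operatorname{dist}(z,e)$ and $\operatorname{diam}K'$ are at least $L(e)$. By Beurling's projection theorem [10], their harmonic measure is $O(\eta^{1/2})$. The formula $f(z)=\oint_{K'}f\,d\omega_z$ therefore gives
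$$|f|\le U_1^{1/2}+o(1)\,U_0^{1/2}\quad\text{on }K.$$

By Harnack's inequality, $U_0$ and $U_1$ are asymptotically constant on the cells of $K$. They are also comparable to constants within distance $L(e)/2$ of each end $e$ of $K$. By Proposition 8(b), the good cells of $K$ thus contribute at most $(1+o(1))\mathcal A$ to
$$\int|f|^2d\tilde\nu=\int|p_Kq|^2e^{-G}|dz| .$$
By Proposition 8(c) and $|f|^2\le U_0$, the discs $2Z_e$ contribute $o(\mathcal A)$. By (1.3), the weight in $\mathcal Q_K$ is at most $e^{-G}$. Lemma 9 accounts for the rest of $\mathcal Q_K$. ∎

*Proof of Theorem 1.* The polynomials $p_Iq$ with $\deg q\le k$ form a space of dimension $k+1$. On it, Proposition 10 bounds (1.1) above by $(1+o(1))2\pi e^{-u}$. The polynomials $p_\Gamma q$ with $\deg q\le l$ form a space of dimension $N-k+1$. On it, (1.1) is at least $(1-o(1))2\pi e^{-u}$. The min-max principle gives (1.4).

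To obtain (1.5), consider the mean of $G$ over $|\zeta|=r$. It is piecewise linear in $\ln r$, with slope $2l+1$ for $r<|\zeta(\infty)|$ and slope $-(2k+1)$ afterwards. It equals the mean of $v$ at $r=1$, and it equals $u$ at $r=R$. ∎

## 6. The small eigenvalues, and the weight $\exp(-t^\beta)$.

*Proof of Theorem 2.* Let $G^\infty$ be the potential of the fluid with all of its charge $n$ on the half-line. Put $\tau=G^\infty(-1)=\max_{\mathbb T}G^\infty$. The argument of Lemma 4 shows that its support $[t_a,t_b]$ has $t_a$ bounded and $t_b\to\infty$. Comparison with the harmonic measure of the slit plane gives
$$\tau-\min v\ge\frac1\pi\int_{t_a}^{t_b}\frac{v(t)-\min v}{\sqrt t\,(1+t)}\,dt\to\infty .$$
The functions $(G^\infty-\min v)/\tau$ are nonnegative and harmonic off $[0,\infty)$. They are locally bounded, by Lemma 1 and Harnack's inequality, and they tend to zero locally uniformly on $(0,\infty)$. Every limit is thus a positive harmonic function vanishing on the slit, with value 1 at $-1$. Hence
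$$G^\infty/\tau\to\operatorname{Re}\sqrt{-z}\quad\text{locally uniformly in the plane.} \tag{6.1}$$

Fix $0<\kappa\le1$ and put $\bar u=\mathcal E(\sqrt{1-\kappa^2})$. Write $z=-e^{2Z}$ with $|\operatorname{Im}Z|\le\pi/2$, and define
$$G_\kappa(z)=\operatorname{Re}\Big[\sinh Z+\int_{i\pi/2}^Z\sqrt{\sinh^2Z'+\kappa^2}\,dZ'\Big].$$
The root is cut along $Z=i\vartheta$, $|\sin\vartheta|\le\kappa$, which is an arc of $\mathbb T$. It behaves like $\sinh Z'$ at both ends of the strip.

The function $G_\kappa$ vanishes on $[0,\infty)$, equals $\bar u$ on the arc, and is at most $\bar u$ on $\mathbb T$. It is harmonic off the half-line and the arc, and it equals $\operatorname{Re}\sqrt{-z}+O(1)$. It is therefore nonnegative. Its normal derivative in $Z$ jumps by $2\sqrt{\kappa^2-\sin^2\vartheta}$ across the arc. So it is subharmonic, and $\Delta G_\kappa/4\pi$ has mass $\mathcal E(\kappa)/\pi$ on $\mathbb T$.

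Take $u=\bar u\tau$ if $\kappa<1$, and $u=-\sqrt\tau$ if $\kappa=1$. Since $G^\tau=G^\infty$, Lemma 3 gives $0\le G^\infty-G^u\le\tau-u$. The charge on the half-line must meet a fixed bounded set. Otherwise a subsequence of $G^u/\tau$ would converge to a harmonic function in $|z|>1$ whose circular means grow like $|z|^{1/2}$, which is impossible. By Lemma 4, $I$ therefore has a bounded left end, and its right end tends to infinity.

Let $\Phi=G^u/\tau-G_\kappa$. By (6.1), on any disc $|z|\le r$ we eventually have $|\Phi|\le C$, with $C$ independent of $r$. The function $\Phi$ is subharmonic off the half-line and the arc of $G_\kappa$, and on these sets $\Phi\le o(1)$ within the disc. Similarly $-\Phi$ is subharmonic off $I\cup\Gamma$, and $-\Phi\le o(1)$ on $I\cup\Gamma$. In the disc slit along $I$, the harmonic measure of $|z|=r$ tends to zero as $r\to\infty$. Hence $\Phi\to0$ locally uniformly. The Riesz measures converge, and the limit has no atom at 1. So
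$$m(u)/\tau\to\mathcal E(\kappa)/\pi,\qquad n-m(u)\to\infty .$$

Since $m$ is monotone, $\pi k/\tau\to\mathcal E(\kappa)$ with $0<\kappa<1$ implies $u_{N,k}/\tau\to\bar u$. Theorem 1 then gives $\ln(1/\lambda_{N,k})\simeq\bar u\tau$. On the other hand, $k=\lceil m(-\sqrt\tau)\rceil\simeq\tau/\pi$ has $u_{N,k}\le-\sqrt\tau$, so $\lambda_{N,k}\to\infty$. This proves the theorem with $\tau$ in place of $\tau_N$. Letting $\kappa\to0$ gives $\tau_N\ge(1-o(1))\tau$.

For the reverse inequality, write $e^{G^\infty}=|F|^2$ with $F$ analytic off the support. If $\deg p\le N$, then $p/F=O(1/z)$, and Cauchy's formula gives
$$|p(z)|^2\le\frac{e^{G^\infty(z)}}{\pi|\operatorname{Im}z|}\int_0^\infty|p|^2w\,dt .$$
Average $\ln|p|$ over small circles and use (6.1). We find $\max_{\mathbb T}|p|^2\le e^{(1+o(1))\tau}\int|p|^2w\,dt$, so that $\tau_N\simeq\tau$. ∎

For $w=\exp(-t^\beta)$, the fluid defining $G^\infty$ has the known support $[0,t_b]$ (see [5, 12]), where
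$$t_b=Cn^{1/\beta},\qquad C=4\Big[\int_0^1(t-t^2)^{\beta-1}dt\Big]^{1/\beta}.$$
Hence
$$\tau=4n\operatorname{arcsinh}t_b^{-1/2}+\frac{\sqrt{1+t_b}}\pi\int_0^{t_b}\frac{t^\beta\,dt}{(1+t)\sqrt{t(t_b-t)}} .$$
Evaluating this for large $N$, we obtain
$$\#\{k:\lambda_{N,k}<1\}\simeq\begin{cases}\dfrac{8\beta}{\pi(2\beta-1)\sqrt C}\,N^{1-\frac1{2\beta}},&\beta>\frac12,\\[2ex]\dfrac2{\pi^2}\ln N,&\beta=\frac12 .\end{cases}$$
For $\beta<\frac12$ the number is bounded [3]. The phase transition of [5] thus appears in the number of small eigenvalues, which changes from bounded to logarithmic to a power of $N$. For example, the matrix $((i+j)!)_{0\le i,j\le N}$ has $\simeq\frac4\pi\sqrt N$ eigenvalues below 1.

## 7. The weight $w(t)=1$, $t\in[0,1]$.

**Theorem 3.** *Let $\mathcal H_N=(1/(i+j+1))_{0\le i,j\le N}$, and suppose that $k\to\infty$ and $(N-k)/\ln N\to\infty$. Define $\kappa\in(0,1)$ by*
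$$\frac{N-k+\frac12}{N+1}=\frac{\sqrt{2-2\kappa^2}}\pi\int_0^1\frac{dt}{(1+t)\sqrt{t(1-t)(1-\kappa^2t^2)}} . \tag{7.1}$$
*Then*
$$\lambda_{N,k}\simeq2\pi\exp\Big[-2(N+1)\sqrt{2-2\kappa^2}\int_1^{1/\kappa}\frac{dt}{(1+t)\sqrt{t(t-1)(1-\kappa^2t^2)}}\Big]. \tag{7.2}$$

*Proof.* The right side of (7.1) decreases strictly from 1 to 0, so $\kappa$ is well defined. We have $G^0=2n\ln^+|z|$, so $m(0)=n$, and (2.4) shows that $u_{N,k}\to+\infty$. By Lemma 4 and the last inequality in its proof, $I=[0,1]$.

Put $X=\xi/S(\xi)$ and $\kappa=\cos\frac\alpha2$. Then $\Omega$ becomes the plane cut along $[-\kappa,0]$ and along the real rays $|X|\ge1$. The point $z=\infty$ goes to $X=\kappa$, and the ends of $\Gamma$ go to $X=\infty$. Since $G$ is constant on each support, reflection shows that $2\partial_XG$ is a polynomial of degree at most one divided by $(X-\kappa)\sqrt{X(X+\kappa)(1-X^2)}$.

By (2.1), $G-u=O(|X|^{-3})$ as $X\to i\infty$, so that polynomial is constant. The residue at $\kappa$ is $-2n$. Thus
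$$2\partial_XG=-\frac{2n\kappa\sqrt{2-2\kappa^2}}{(X-\kappa)\sqrt{X(X+\kappa)(1-X^2)}} .$$
The integral of its modulus over $[-\kappa,0]$ is $2\pi(l+\frac12)$, and its integral over $[-1,-\kappa]$ is $u$. The substitution $X=-\kappa t$ gives (7.1), and Theorem 1 gives (7.2). ∎

For $k=N$ the right side of (7.2) tends to $2\pi$, whereas $\lambda_{N,N}<\pi$ by Hilbert's inequality. So (1.4) cannot hold for all $k$.

## 8. Numerical Results.

For the middle eigenvalue of the Hilbert matrix, $k=N/2$, the left side of (7.1) is $\frac12$. This gives $\kappa^2\approx0.8489$, and the right side of (7.2) is approximately $2\pi\exp[-1.2333(N+1)]$. The table compares this with the known eigenvalues for small orders [7].

| $N+1$ | Numerical $\lambda_{N,N/2}$ | Formula (7.2) | Ratio |
|---|---|---|---|
| 3 | $1.22\times10^{-1}$ | $1.55\times10^{-1}$ | 0.79 |
| 5 | $1.14\times10^{-2}$ | $1.32\times10^{-2}$ | 0.87 |
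| 7 | $1.01\times10^{-3}$ | $1.12\times10^{-3}$ | 0.90 |
| 9 | $8.76\times10^{-5}$ | $9.50\times10^{-5}$ | 0.92 |

The ratios are close to $\exp[-0.72/(N+1)]$. This suggests a relative error of order $1/N$ in the middle of the spectrum, a rate which we have not proved.
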